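\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title[Maximally stretched segments]{Maximally stretched segments for contracting pairs of representations}
\author{Claude}
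\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $j,\rho$ be representations of a discrete group into $\PO(n,1)$, with $j$ geometrically finite, and let $C$ be the least Lipschitz constant of an equivariant self-map of $\HH^n$. For $C>1$, Gu\'eritaud and Kassel showed that the stretch locus is a maximally stretched geodesic lamination. We treat the range $0<C<1$. For $n=2$ we prove that the stretch locus is still a union of maximally stretched geodesic intervals. It is a locally finite graph away from the intervals of length at least $L_C$, where $\tanh(L_C/2)\tanh(CL_C/2)=C$, and all but countably many maximal intervals either belong to a lamination or have length exactly $L_C$. For large $n$ this fails: the stretch locus can be a totally geodesic plane containing no maximally stretched segment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

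Consider a discrete group $\Gamma_0$ acting on $\HH^n$, $n\geq2$, through two representations $j,\rho:\Gamma_0\to\PO(n,1)$, the first of which is geometrically finite. This paper describes where the best Lipschitz equivariant maps must attain their Lipschitz constant, when that constant is smaller than $1$. This is the range that corresponds to proper actions on the group $\PO(n,1)$, and for $n=2$ to anti-de Sitter $3$-manifolds \cite[Th.\,1.8]{GK}.

\subsection{The stretch locus}

A map $f:\HH^n\to\HH^n$ is \emph{equivariant} if $f\circ j(\gamma)=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma_0$. Let $C=C(j,\rho)$ be the infimum of the Lipschitz constants of such maps, and call $f$ \emph{minimal} if it realizes $C$. We assume throughout that $C$ is finite and that a minimal map exists. Existence is automatic unless $\rho(\Gamma_0)$ fixes exactly one point at infinity \cite[Lem.\,4.10]{GK}. The \emph{stretch locus} $E=E(j,\rho)$ is the closed invariant set of points at which every minimal map has local Lipschitz constant $C$.

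\begin{definition}
A geodesic interval (a segment of positive length, a ray, or a line) is \emph{stretched} if every minimal map multiplies all distances on it by $C$. A \emph{leaf} is a maximal stretched interval.
\end{definition}

Leaves lie in $E$. Two leaves that share a segment are equal, but distinct leaves may meet or cross.

The main theorem of Gu\'eritaud and Kassel \cite[Th.\,1.3]{GK}, which extends work of Thurston \cite{Th}, says that for $C>1$ the set $E$ is a geodesic lamination with stretched leaves, compact modulo $j(\Gamma_0)$. For $C=1$ it is still a union of stretched intervals \cite[Th.\,5.1]{GK}. The proofs rest on a triangle comparison that reverses when $C<1$. In that range \cite{GK} shows that $E$ is nonempty and that, for $n=2$, its complementary regions are convex. It also gives examples where $E$ is a trivalent graph. Conjecture~1.4 there predicts, for $n=2$, a \emph{gramination} of the quotient: a finite set together with a lamination of its complement, finitely many leaves of which end on that set. Two more basic questions are left open in \cite[App.\,C.1 and C.4]{GK}: whether each point of $E$ lies on a stretched segment, and whether $E$ stays out of the cusps.

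The theory has since been developed in analytic and geometric directions \cite{DU,CT} and in variable curvature \cite{DK}, and Gu\'eritaud \cite{Gu} has proved a uniform extension theorem for contracting maps. These works do not address the shape of $E$ for $C<1$.

\subsection{Dimension two}

For $0<C<1$, let $L_C$ be the positive solution of
\begin{equation}\label{eq:LC}
\tanh(L_C/2)\,\tanh(CL_C/2)=C.
\end{equation}
We have $L_C>2$, and $L_C\to\infty$ as $C\to1$. Our main result is the following. The representation $\rho$ need not be injective or discrete.

\begin{theorem}\label{thm:main}
Suppose $n=2$ and $0<C<1$. Then $E$ is compact modulo $j(\Gamma_0)$, and:
\begin{enumerate}
\item $E$ is the union of its leaves;
\item the union $E^+$ of the leaves of length $\geq L_C$ is closed, and $E\smallsetminus E^+$ is a locally finite geodesic graph in $\HH^2\smallsetminus E^+$, with stretched edges;
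\item there is an invariant geodesic lamination $\LL$, possibly empty, made of leaves and crossed by no leaf, such that all but countably many of the remaining leaves are segments of length exactly $L_C$.
\end{enumerate}
\end{theorem}

Combining (1) with \cite{GK} gives a statement for the whole range of constants.

\begin{corollary}\label{cor:range}
For $n=2$ and any $C>0$, the stretch locus is a union of stretched segments.
\end{corollary}

Part (1) also holds for maps prescribed on a closed set $K$, at points outside $K$ (Proposition~\ref{prop:relative}). This is the form in which the question is asked in \cite[App.\,C.1]{GK}. In that relative setting the length $L_C$ is sharp: for each $C\in(0,1)$, leaves of length $L_C$ disjoint from $K$ can foliate a whole band (Example~\ref{ex:band}).

By (2), if all leaves are shorter than $L_C$, then $j(\Gamma_0)\backslash E$ is a finite geodesic graph and the gramination conjecture holds for the pair $(j,\rho)$. Theorem~\ref{thm:main} does not decide the conjecture in general. It allows branch points to accumulate on $E^+$, and it does not bound the number of leaves of length $L_C$.

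\subsection{Higher dimension}

The compactness statement holds for every $n$.

\begin{proposition}\label{prop:compact}
If $0<C<1$, then $E$ is compact modulo $j(\Gamma_0)$.
\end{proposition}

For $C\geq1$, Corollary~\ref{cor:range} is true in every dimension, and one might expect the same for $C<1$. This is false.

\begin{theorem}\label{thm:plane}
Let $\Gamma_0$ be the fundamental group of a closed orientable surface of genus $\geq2$. For every large enough $n$ there is a pair $(j,\rho)$ of representations into $\PO(n,1)$, with $j$ convex cocompact and $0<C(j,\rho)<1$, such that $E(j,\rho)$ is a totally geodesic plane and no segment is stretched.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:max} establishes a maximum principle on $E$, analogous to the one for supports of stationary varifolds \cite{Wh}, and deduces Proposition~\ref{prop:compact}. Section~\ref{sec:key} contains the main estimate: in dimension two, a stretched segment of definite length passes wherever a minimal map fails to be infinitesimally a homothety along $E$. Section~\ref{sec:leaves} proves part (3) of Theorem~\ref{thm:main}, and Section~\ref{sec:regions} proves parts (1) and (2). Section~\ref{sec:examples} treats the relative setting and Theorem~\ref{thm:plane}.

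Three earlier pictures guided the arguments, although we use no result from them. For maps between Euclidean spaces, the sets on which a $1$-Lipschitz map is isometric are convex; see \cite{KSS,Ci}. Straight segments meeting along a tree appear in Tobasco's linearized theory of wrinkled shells \cite{To}. The equivariant minimal immersions of Monod and Py \cite{MP} are an infinite-dimensional model for Theorem~\ref{thm:plane}.

\section{A maximum principle on the stretch locus}\label{sec:max}

\subsection{Conventions}

In Sections \ref{sec:max} to \ref{sec:regions} we fix a pair with $0<C<1$. Passing to a finite-index normal subgroup changes neither $E$ nor the stretched segments, by the averaging in the proof of \cite[Lem.\,4.4]{GK}. We therefore assume that $\Gamma_0$ is torsion-free and preserves orientation.

Let $X=\HH^n$, and let $Y$ be $\HH^n$ with distances divided by $C$. Thus $Y$ has curvature $-C^2$, and the minimal maps are the equivariant $1$-Lipschitz maps $X\to Y$. By \cite[Lem.\,4.13]{GK} there is an \emph{optimal} one, which we call $f$. This means that its local Lipschitz constant is $<1$ outside $E$, and that $[x,x']$ is stretched whenever $d(f(x),f(x'))=d(x,x')>0$. In particular, a nondegenerate limit of stretched segments is stretched.

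We write $\hat x=(x,f(x))$. For a tangent vector $V=(v,v')$ of $X\times Y$, set
$$q(V)=|v|^2-|v'|^2,$$
and denote the associated bilinear form by $q$ as well. We call $V$ \emph{null} if $V\neq0$ and $q(V)=0$. Hessians are taken for the product connection, which is the Levi-Civita connection of $q$. We write $\log_x$ for the inverse of the exponential map at $x$.

\subsection{The principle}

\begin{proposition}\label{prop:max}
Let $p\in E$ and let $\psi$ be a smooth function near $\hat p$. If the restriction to $E$ of $x\mapsto\psi(\hat x)$ has a local maximum at $p$, then there is a null vector $V$ at $\hat p$ with $\dd\psi(V)=0$ and $\Hess\psi(V,V)\leq0$.
\end{proposition}

\begin{proof}
Suppose not. Replacing $\psi$ by $e^{M\psi}$ for large $M$, we may assume that $\Hess\psi$ is positive on all null vectors at $\hat p$. Subtracting a constant and $d(p,x)^4$, we may assume that the maximum is strict, with value $0$. Choose a closed ball $B$ centered at $p$ that embeds in $j(\Gamma_0)\backslash X$, such that $\psi(\hat x)<0$ on $E\cap B\smallsetminus\{p\}$, and such that for some $c,M>0$,
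$$\Hess\psi(V,V)\geq c|V|^2-M|q(V)|$$
for all vectors $V$ based near the graph of $f|_B$.

Let $B'$ be the concentric open ball of half the radius. Choose $\eps>0$ with $\psi(\hat x)<-2\eps$ on $E\cap B\smallsetminus B'$. Let $\chi$ be a smooth convex function vanishing on $(-\infty,-\eps]$, with $\chi'(0)>0$. Let $\beta$ be a cutoff function equal to $1$ near $\overline{B'}$ and to $0$ near $\partial B$. The function $\Psi=\beta(x)\chi(\psi)$ equals $\chi(\psi)$ near the graph of $f|_{E\cap B}$.

For small $t>0$, the flow of the $q$-gradient of $\Psi$ carries the graph of $f|_B$ to the graph of a Lipschitz map $f_t:B\to Y$, equal to $f$ near $\partial B$. Let $V\neq0$ be tangent to the graph of $f$ above a point $x$ of differentiability, so that $q(V)\geq0$. Let $V_t$ be its image under the flow. If $x$ lies in a small fixed neighborhood $O$ of $E\cap B$, then
$$\frac{\dd}{\dd t}\,q(V_t)=2\Hess\Psi(V_t,V_t)\geq2\chi'(\psi)\big(c|V_t|^2-M|q(V_t)|\big).$$
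By Gronwall's inequality $q(V_t)\geq0$, and $q(V_t)\geq c't|V_t|^2$ with $c'>0$ when $x$ is close to $p$. On $B\smallsetminus O$ the local Lipschitz constant of $f$, being upper semicontinuous, is bounded away from $1$. So there $q(V_t)>0$ for uniformly small $t$.

Thus $f_t$ is $1$-Lipschitz, with local Lipschitz constant $<1$ at $p$. Substituting $f_t$ for $f$ on $B$, and equivariantly on its translates, gives a minimal map that contradicts $p\in E$.
\end{proof}

\subsection{Two consequences}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
The image of $E$ lies in the convex core \cite[Lem.\,4.8]{GK}, so it suffices to bound its depth in each cusp. Let $H$ be a horoball representing a cusp, with stabilizer $P\subset\Gamma_0$, and let $\beta$ be the distance to $\partial H$ in $H$. By \cite[Prop.\,4.16]{GK}, the optimal map $f$ may be chosen so that $f(x)$ tends to a fixed point $o$ of $\rho(P)$ as $\beta(x)\to\infty$.

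Suppose $p\in E\cap H$ is so deep that the slab $\{|\beta-\beta(p)|\leq1\}$ lies in $H$ and $d(o,f)<1/2$ on it. Consider the $P$-invariant function
$$\psi(x,y)=d(o,y)^2-\tfrac14\big(\beta(x)-\beta(p)\big)^2.$$
Above the slab, $\Hess\psi(V,V)\geq2|v'|^2-|v|^2$, which is positive on null vectors. The part of $E$ in the slab is compact modulo $P$. We have $\psi(\hat p)\geq0$, and $\psi(\hat x)<0$ on the boundary of the slab. So $\psi$ has a local maximum on $E$, contradicting Proposition~\ref{prop:max}.
\end{proof}

The next statement is a local form of \cite[Lem.\,9.7]{GK}.

\begin{corollary}\label{cor:convex}
For $n=2$ and any convex open set $\Omega\subset X$, the components of $\Omega\smallsetminus E$ are convex.
\end{corollary}

\begin{proof}
By induction along broken paths, it is enough to show that if two sides $[a,b]$ and $[b,c]$ of a triangle in $\Omega$ miss $E$, then so does the third. Otherwise, after prolonging these sides slightly beyond $a$ and $c$, the set $E$ meets the interior of the triangle. The hyperbolic sine of the distance to the line $(ac)$ then has a local maximum on $E$ inside the triangle. Its Hessian there is positive definite, contradicting Proposition~\ref{prop:max}.
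\end{proof}

\section{Stretched segments near contracted pairs}\label{sec:key}

From here to the end of Section~\ref{sec:regions} we take $n=2$. The \emph{direction} of a stretched segment issued from $p$ is the null vector $(v,v')$ at $\hat p$ formed by the unit initial velocities of the segment and of its image. In this section we prove the following.

\begin{proposition}\label{prop:key}
There is a universal constant $c_0>0$ with the following property. Let $p_k\in E$ and $p'_k\in X\smallsetminus\{p_k\}$ both converge to $p$, and suppose that
$$\frac{\log_{\hat p_k}\hat p'_k}{d(p_k,p'_k)}\longrightarrow N=(\nu,\nu'),\qquad\text{with }\ \delta:=1-|\nu'|>0.$$
Then $p$ is the midpoint of a stretched segment of length $2c_0\sqrt\delta$. Every stretched segment issued from $p$ whose direction is $q$-orthogonal to $N$ lies on the line of that segment.
\end{proposition}

\subsection{A Hessian estimate}

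Fix $p\in E$ and $p'\in X$, with $d(p,p')=\eps>0$ and $d(f(p),f(p'))=(1-\delta)\eps$, where $0<\delta\leq1$. Define
$$a(x,y)=\frac{d(p,x)^2-d(f(p),y)^2}{2\delta\eps^2},\qquad b(x,y)=\frac{d(p',x)^2-d(f(p'),y)^2}{2\delta\eps^2}.$$
Both functions are nonnegative on the graph of $f$. Moreover $a(\hat p)=0$ and $b(\hat p)\leq1$. The point of the next lemma is that its bound does not depend on $\eps$.

\begin{lemma}\label{lem:hess}
Suppose $\eps\leq r\leq\sqrt{\delta/2}$ and $d(p,x)\leq r$. Let $V=(v,v')$ be null at $\hat x$, with $|v|=1$, and set
$$\Sigma=2+a(\hat x)+b(\hat x)+r|\dd a(V)|+r|\dd b(V)|.$$
Then $\Hess a(V,V)$ and $\Hess b(V,V)$ are at most $34\,\Sigma^2/\delta$.
\end{lemma}

\begin{proof}
Write $\log_{\hat x}\hat p=Z=(\xi,\xi')$ and $\log_{\hat x}\hat p'=Z+W$, with $W=(w,w')$. The Hessian of $\frac12d(p,\cdot)^2$ has eigenvalues $1$ and $|\xi|\coth|\xi|\leq1+|\xi|^2/3$. That of $\frac12d(f(p),\cdot)^2$ has eigenvalues $\geq1$. The same holds for $p'$, so
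\begin{equation}\label{eq:hess}
\Hess a(V,V)\leq\frac{(\xi\wedge v)^2}{3\delta\eps^2},\qquad\Hess b(V,V)\leq\frac{((\xi+w)\wedge v)^2}{3\delta\eps^2},
\end{equation}
where $\wedge$ is the area form of $T_xX$. We must bound $\alpha:=\xi\wedge v$.

On balls of radius $2r$, the maps $\log_x$ and $\log_{f(x)}$ multiply distances by factors in $[1-\delta/2,1]$. Hence $|w|\leq\eps$ and
$$\delta\eps^2/4\leq q(W)\leq3\delta\eps^2.$$
From the definitions of $a$ and $b$ we get $q(Z)\geq0$ and
\begin{gather*}
q(Z,V)=-\delta\eps^2\,\dd a(V),\qquad q(W,V)=\delta\eps^2\big(\dd a(V)-\dd b(V)\big),\\
q(Z,W)=\delta\eps^2(b-a)-\tfrac12q(W).
\end{gather*}
So the vector $T=(w\wedge v)Z-(w\wedge\xi)V$ satisfies
$$|q(T,W)|\leq\delta\eps^3\Sigma,\qquad-q(T)\leq2\delta\eps^4\Sigma\leq\delta\eps^4\Sigma^2.$$
Because $T_xX$ is two-dimensional, the first component of $T$ is $\alpha w$. Thus $T-\alpha W$ is tangent to $Y$, and $q(T-\alpha W)\leq0$. Expanding this inequality gives
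$$\alpha^2/4\leq2|\alpha|\,\eps\Sigma+\eps^2\Sigma^2,$$
so $|\alpha|\leq9\eps\Sigma$. Then $|(\xi+w)\wedge v|\leq10\eps\Sigma$, and \eqref{eq:hess} gives the result.
\end{proof}

\subsection{A barrier}

\begin{lemma}\label{lem:barrier}
For any small enough universal constant $c_1>0$, the following holds. Let $0<\eta\leq1/16$, suppose that $r:=c_1\eta\sqrt\delta\geq\eps$, and let $e\in T_{f(p)}Y$ be a unit vector. Then there is $x\in E$ with
$$d(p,x)=r,\qquad a(\hat x),\,b(\hat x)\leq1/\eta,\qquad\langle e,\log_{f(p)}f(x)\rangle\geq-8\eta r.$$
\end{lemma}

\begin{proof}
Set $\lambda(y)=\langle e,\log_{f(p)}y\rangle$ and
$$\psi(x,y)=\exp(-\eta a)+\exp(-\eta b)+\eta\,\frac{d(p,x)^2}{r^2}+\frac{\lambda(y)}{4r}.$$
Let $x$ maximize $\psi(\hat x)$ among the points of $E$ within distance $r$ of $p$. Then $\psi(\hat x)\geq\psi(\hat p)\geq2-\eta$. The four terms of $\psi(\hat x)$ are at most $1$, $1$, $\eta$ and $1/4$ respectively. Hence $\lambda(f(x))\geq-8\eta r$, and both exponentials are at least $1/2$. In particular $a(\hat x),b(\hat x)\leq1/\eta$.

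Let $V$ be null at $\hat x$ with $|v|=1$, and put $D=\dd a(V)^2+\dd b(V)^2$. Then $\Sigma^2\leq3(9\eta^{-2}+r^2D)$. Since $\Hess\lambda=O(r)$, Lemma~\ref{lem:hess} gives, for a universal $M$,
$$\Hess\psi(V,V)\geq\frac{\eta^2}{2}D-\frac{204\,\eta}{\delta}\big(9\eta^{-2}+r^2D\big)+\frac{2\eta}{r^2}-M.$$
As $r^2=c_1^2\eta^2\delta$, this is positive when $c_1$ is small. By Proposition~\ref{prop:max} we must have $d(p,x)=r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $\mathcal V$ be the set of directions of stretched segments issued from $p$ that are $q$-orthogonal to $N$. If $V_1,V_2\in\mathcal V$, then $q(V_1,V_2)\leq0$, because $f$ cannot increase the angle between two stretched segments. Since $q(N)>0$, the form $q$ has signature $(+,-,-)$ on $N^\perp$. In such a space, two nonproportional null vectors in the same half of the null cone have positive product. So $\mathcal V$ has at most two elements.

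Fix $\eta\leq1/16$ and a unit vector $e\in T_{f(p)}Y$. For large $k$, apply Lemma~\ref{lem:barrier} to $(p_k,p'_k)$, with unit vectors tending to $e$. Pass to a subsequence so that the resulting points $x_k$ converge to a point $x$. Write $\eps_k=d(p_k,p'_k)$. The bound on $a$ shows that $[p,x]$ is stretched, of length $c_1\eta\sqrt\delta$. The bound on $b-a$ and the first variation formula give
$$q\big(\log_{\hat p_k}\hat x_k,\ \log_{\hat p_k}\hat p'_k\big)=O(\eps_k^2).$$
Dividing by $\eps_k$, we see that the direction $(v,v')$ of $[p,x]$ belongs to $\mathcal V$. It satisfies $\langle e,v'\rangle\geq-8\eta$.

Since $e$ and $\eta$ are arbitrary, $\mathcal V$ has exactly two elements $(v_1,v_1')$ and $(v_2,v_2')$, and $v_2'=-v_1'$. The inequality $q(V_1,V_2)\leq0$ then gives $v_2=-v_1$. Taking $\eta=1/16$ and $e=\pm v_1'$, we obtain stretched segments of length $c_1\sqrt\delta/16$ in both directions. Their union is stretched, and we set $c_0=c_1/16$.\qed

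\section{Limits of leaves}\label{sec:leaves}

In this section we prove Theorem~\ref{thm:main}.(3). Two intervals \emph{cross} if they meet transversely at a point interior to both.

\subsection{A pair of Jacobi fields}

Let $\ell$ be a leaf, parametrized by arc length on an interval with interior $I$. We use Fermi coordinates $(t,u)$ along the line of $\ell$ in $X$, and along the line of $f(\ell)$ in $Y$, with $u$ the signed distance to the line. In curvature $-k^2$, nearby lines have equations $\tanh(ku)=ky(t)$ with $y''=k^2y$.

Say that stretched intervals $\ell_i$ \emph{accumulate on} $\ell$ if none lies on the line of $\ell$, and every compact subsegment of $\ell(I)$ is a limit of subsegments of the $\ell_i$. Write the equations of $\ell_i$ and $f(\ell_i)$ as
$$\tanh u=\eps_iw_i(t),\qquad\tanh(Cu)=C\eps_iz_i(t),$$
where $\eps_i\to0$ and $w_i$ has norm one in the space of solutions. As $f$ does not increase the distance to $\ell$, the $z_i$ are bounded. Along a subsequence, $(w_i,z_i)$ converges to a pair $(w,z)$ with
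$$w\not\equiv0,\qquad w''=w,\qquad z''=C^2z,\qquad|z|\leq|w|\ \text{ on }I.$$

\begin{lemma}\label{lem:jacobi}
If $t\in I$ and $|z(t)|<|w(t)|$, then no stretched segment crosses $\ell$ at $\ell(t)$, and
\begin{equation}\label{eq:end}
c_0^2\big(1-|z(t)/w(t)|\big)\leq d(t,\partial I)^2.
\end{equation}
In particular, $\ell$ is crossed by stretched segments at only finitely many points.
\end{lemma}

\begin{proof}
Take $p_i=p=\ell(t)$, and let $p'_i$ be the point of $\ell_i$ with first coordinate $t$. Let $N$ be a limit vector as in Proposition~\ref{prop:key}. If $p$ is interior to a stretched segment with direction $V$, then the Lipschitz inequality gives $q(N-sV)\geq0$ for all $s\in\R$. Hence $q(N,V)=0$.

Applied to $\ell$, this shows that $\nu'$ is perpendicular to $f(\ell)$, so $|\nu'|=|z(t)/w(t)|$. By Proposition~\ref{prop:key}, every stretched segment with $p$ in its interior lies on the line of $\ell$, and \eqref{eq:end} holds. The last assertion follows because $z^2-w^2$ is a nonzero combination of real exponentials, and so has finitely many zeros.
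\end{proof}

\subsection{Bounded leaves}

\begin{lemma}\label{lem:bounded}
If stretched intervals accumulate on a bounded leaf, then its length is $L_C$. Consequently, only countably many bounded leaves have length different from $L_C$.
\end{lemma}

\begin{proof}
Take $I=(-h,h)$. Suppose $w(t_0)=0$ for some $t_0\in[-h,h]$. Then $z(t_0)=0$ and $|z'(t_0)|\leq|w'(t_0)|$, so for $t\neq t_0$,
$$\Big|\frac{z(t)}{w(t)}\Big|\leq\frac{\sinh(C|t-t_0|)}{C\sinh|t-t_0|}<1.$$
This contradicts \eqref{eq:end} near an endpoint other than $t_0$. We may therefore assume $w>0$ on $[-h,h]$.

By \eqref{eq:end}, at each endpoint $z/w$ equals $\pm1$ and has zero derivative. That is, $(z,z')=\pm(w,w')$ there. The function $(z'^2-C^2z^2)-(w'^2-w^2)$ is constant, and equals $(1-C^2)w^2$ at both endpoints. Thus $w(h)=w(-h)$. It follows that $w$ is a multiple of $\cosh t$, and that $z$ is a multiple of $\cosh Ct$ or of $\sinh Ct$. Comparing logarithmic derivatives at $h$ gives $\tanh h=C\tanh Ch$ or $\tanh h=C\coth Ch$. The first is impossible, and the second says that $2h=L_C$.

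Finally, an uncountable family of bounded leaves contains one that is a limit of others, since the space of segments is separable. These others accumulate on it.
\end{proof}

\subsection{Unbounded leaves}

Let $S=j(\Gamma_0)\backslash X$. By Proposition~\ref{prop:compact}, the unit vectors tangent to stretched lines form a compact subset of $T^1S$, invariant under the geodesic flow.

Consider a minimal subset of it that is not a closed orbit, and a lift $\ell$ of one of its geodesics. By recurrence, translates of $\ell$ accumulate on $\ell$. If a stretched segment crossed $\ell$, then by recurrence again its translates would cross $\ell$ at infinitely many points, contradicting Lemma~\ref{lem:jacobi}. So the minimal subset projects to a minimal geodesic lamination that no stretched segment crosses. Distinct such laminations are disjoint, hence finite in number. We let $\LL$ be the preimage in $X$ of their union. We refer to \cite{CEG} for the standard structure of laminations and their complements.

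\begin{lemma}\label{lem:ends}
There is a countable subset of $\partial_\infty X$ containing the endpoint of every stretched ray that does not lie in $\LL$.
\end{lemma}

\begin{proof}
Let $R$ be such a ray. Choose a minimal subset of its $\omega$-limit set in $T^1S$. It is tangent to stretched lines.

\smallskip\noindent$\bullet$ \textbf{The minimal subset is not a closed orbit.} It projects to a lamination $\lambda$ as above, and the interior of $R$ projects to a component of $S\smallsetminus\lambda$. Since $R$ accumulates on all of $\lambda$, it leaves every compact subset of the metric completion of this component. So it goes arbitrarily deep into one of the finitely many spikes. As it never crosses the sides of the spike, it is asymptotic to them. This leaves countably many possible endpoints.

\smallskip\noindent$\bullet$ \textbf{The minimal subset is a closed orbit.} Let $\mathcal A$ be a lift of it, the axis of an element $g\in j(\Gamma_0)$ with translation length $l$. We claim that $R$ ends at a fixed point of a conjugate of $g$. Suppose not. There are translates $R_i$ of $R$ that accumulate on $\mathcal A$. By Lemma~\ref{lem:jacobi} and $g$-invariance, no stretched segment crosses $\mathcal A$.

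The distance to $\mathcal A$ is a convex proper function on $R_i$, whose minimum tends to $0$. The distance from the minimizing point to the origin of $R_i$ tends to infinity. Indeed, otherwise convexity would show that some tangent vector of $R$ projects to the closed orbit. So for large $i$, after shifting $t$, the ray $R_i$ contains a long piece, centered at $t=0$, of a line $\tanh u=\eps_i\cosh t$ with $\eps_i\neq0$.

The rays $R_i$, $gR_i$, $g^2R_i$ then meet pairwise above $t=l/2$, $l$ and $3l/2$, and bound a nondegenerate triangle with stretched sides. A triangle of $Y$ with the same side lengths has strictly larger angles, since $-C^2>-1$. But $f$ cannot increase the angle between stretched segments, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(3)]
By Lemma~\ref{lem:ends}, only countably many leaves outside $\LL$ are lines. If uncountably many leaves were rays, then uncountably many would share their endpoint at infinity, and some of these would accumulate on another. For that leaf, $w$ is a multiple of $e^{-t}$. The inequality $|z|\leq|w|$ forces $z=0$ because $C<1$ (compare \cite[\S\,10.3]{GK}). This contradicts \eqref{eq:end} near the origin of the ray. Bounded leaves are covered by Lemma~\ref{lem:bounded}.
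\end{proof}

\section{The complementary regions}\label{sec:regions}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:main}. A \emph{region} is a component of $X\smallsetminus E$. It is convex by Corollary~\ref{cor:convex}. A \emph{side} of a region is a maximal geodesic interval in its boundary.

Consider a unit-speed curve whose tangent has locally bounded variation. Its \emph{turning} $\mu$ is the derivative, as a measure, of the angle between the tangent and a parallel field. In Fermi coordinates $(t,u)$ on a plane of curvature $-k^2$, the angle $\phi$ from $\partial_t$ to the tangent satisfies
\begin{equation}\label{eq:frenet}
u'=\sin\phi,\qquad t'=\frac{\cos\phi}{\cosh(ku)},\qquad\dd\phi=\dd\mu+k\tanh(ku)\cos\phi\,\dd s.
\end{equation}

\subsection{The image of the boundary of a region}

\begin{proposition}\label{prop:roll}
Let $U$ be a region, and let $c$ parametrize an arc of $\partial U$ by arc length, with turning $\kappa\geq0$. Then $\tilde c=f\circ c$ has unit speed, and its turning is $\tilde\kappa=\varsigma\kappa$ for a locally constant function $\varsigma:\operatorname{supp}\kappa\to\{\pm1\}$. If $\varsigma$ takes different values at the two ends of a side, then that side has length at least $L_C$.
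\end{proposition}

In particular, sides are stretched.

\begin{proof}
\noindent$\bullet$ \textbf{Unit speed.} Suppose that $c$ and $\tilde c$ are differentiable at $s$, and that $|\tilde c'(s)|<1$. By Proposition~\ref{prop:key}, the point $c(s)$ is the midpoint of a stretched segment. This segment misses $U$, so it is tangent to $c$. Hence $|\tilde c'(s)|=1$, a contradiction.

\smallskip\noindent$\bullet$ \textbf{The inequality $|\tilde\kappa|\leq\kappa$.} Near a point $p\in\partial U$, choose Fermi coordinates in which $U=\{u>\gamma(t)\}$. The function $\gamma$ is Lipschitz, and $\gamma'$ has bounded variation. Let $b$ be smooth near $f(p)$, with $|\nabla b|<1$, and put
$$g(t)=\gamma(t)+b\big(f(t,\gamma(t))\big).$$
The function $u\mapsto u+b(f(t,u))$ is nondecreasing, and $E\subset\{u\leq\gamma(t)\}$ near $p$. So if $\chi$ is smooth and $g-\chi$ has a local maximum at $t_0$, then $\psi=u+b(y)-\chi(t)$ has a local maximum on $E$ at $(t_0,\gamma(t_0))$.

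Let $V=(v,v')$, with $|v|=1$, be given by Proposition~\ref{prop:max}. The derivative $\chi'(t_0)$ is bounded by the Lipschitz constant of $g$. Since $|\nabla b|<1$, the equation $\dd\psi(V)=0$ keeps $|\dd t(v)|$ bounded away from $0$. The Hessian inequality reads
\begin{equation}\label{eq:semi}
\chi''(t_0)\,\dd t(v)^2\geq\Hess u(v,v)+\Hess b(v',v')-\chi'(t_0)\Hess t(v,v).
\end{equation}
Thus $\chi''(t_0)$ has a locally uniform lower bound, which means that $g$ is semiconvex.

Taking for $b$ small multiples of coordinate functions, we see that $\tilde c$, parametrized by $t$, has a derivative of bounded variation. The singular parts of the second derivatives in $t$ satisfy $\gamma''_{\mathrm{sing}}+\dd b(\tilde c''_{\mathrm{sing}})\geq0$. Since $b$ is arbitrary,
$$|\tilde c''_{\mathrm{sing}}|\leq\gamma''_{\mathrm{sing}}=|c''_{\mathrm{sing}}|.$$
The velocities of $c$ and $\tilde c$ have the same modulus. Writing them in polar form, and using the law of cosines at jumps, we obtain $|\tilde\kappa_{\mathrm{sing}}|\leq\kappa_{\mathrm{sing}}$.

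At almost every parameter, both tangent angles are differentiable, so both curves have second-order expansions. At such a point, take Fermi coordinates along the tangent line, and take $b$ linear in normal coordinates. The right-hand side of \eqref{eq:semi} then vanishes, so $g''\geq0$ at that point. As $b$ is arbitrary, this is the inequality $|\tilde\kappa|\leq\kappa$ for the densities.

\smallskip\noindent$\bullet$ \textbf{The sign is locally constant.} This step is a quantitative form of Schur's comparison of chords. Set $\kappa_\pm=(\kappa\pm\tilde\kappa)/2\geq0$. Any parameter has a neighborhood $J$ with $\kappa(J)\leq\alpha<\pi$. The constants below depend only on $\alpha$, and we shrink $J$ as needed. For $I=(s_0,s_1)\subset J$, of length $L$, put
$$m_\pm=\int_I(s-s_0)(s_1-s)\,\dd\kappa_\pm(s),\qquad m=m_++m_-.$$
Let $\mu$ be $\kappa$ or $\tilde\kappa$. We claim that the squared distance between the endpoints of the corresponding curve over $I$ is
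\begin{equation}\label{eq:chord}
\iint_{I\times I}\cos\mu([s,s'])\,\dd s\,\dd s'+O(m^2),
\end{equation}
where $[s,s']$ denotes the interval between $s$ and $s'$.

To see this, use \eqref{eq:frenet} along the line through the endpoints. Set $H=\max|u|\leq L$. Write $\phi=\theta+\omega$, with $\dd\theta=\dd\mu$, $\omega(s_0)=0$ and $|\omega'|\leq H$. The number $P=\int_Ie^{i\phi}$ is real. The variation of $\phi$ is at most $\alpha+L^2$, so $|P|$ is comparable to $L$. For $s\in I$,
$$|u(s)P|=\Big|\int_{s_0}^s\!\int_s^{s_1}\sin\big(\phi(s'')-\phi(s')\big)\,\dd s''\,\dd s'\Big|\leq m+HL^3,$$
whence $LH=O(m)$. By \eqref{eq:frenet}, the distance between the endpoints is $|P|+O(LH^2)$. Next, $\int_I\omega\sin\phi=-\int_I\omega'u=O(LH^2)$. So $\int_Ie^{i\theta}$ has real part $P+O(LH^2)$ and imaginary part $O(L^2H)$. Its squared modulus is the integral in \eqref{eq:chord}, and the claim follows.

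Now $\cos(A-B)-\cos(A+B)=2\sin A\sin B$, and $f$ is $1$-Lipschitz. Therefore \eqref{eq:chord} gives
$$\iint_{I\times I}\kappa_+([s,s'])\,\kappa_-([s,s'])\,\dd s\,\dd s'=O(m^2).$$
By Fubini's theorem the left-hand side is at least $m_+m_-/L^2$. So $m_+m_-\leq ML^2m^2$ for a constant $M$. If $J$ is short, it follows that $m_+\neq m_-$ whenever $m>0$.

The intervals with $m>0$ form a connected family, since each can be enlarged to $J$. So we may assume, say, that $m_+>m_-$ for all of them. Then $m_-\leq2ML^2m$ for every $I\subset J$. Integrate this against a nonnegative test function of the center of $I$, divide by $L^3$, and let $L\to0$. We obtain $\kappa_-=0$ on $J$, that is, $\tilde\kappa=\kappa$ on $J$. The other case gives $\tilde\kappa=-\kappa$.

\smallskip\noindent$\bullet$ \textbf{Change of sign across a side.} Consider a side of length $L$ with opposite signs at its ends. Use Fermi coordinates $(t,u)$ along it and $(\tilde t,\tilde u)$ along its image. Follow $c$ for a short length $r$ beyond an end where the sign is $\varsigma$. Along this piece $u$ is positive and nondecreasing, and $|\tilde u|\leq u$. By \eqref{eq:frenet}, we have $\tilde\phi=\varsigma\phi+O(ru)$. Integrating, and using $u'=\sin\phi$, we get
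$$\tilde u=\varsigma u+O(r^2u),\qquad\tilde t=t+O(ru^2).$$
Take two points of $\partial U$ at the same small height $u$, one beyond each end. Let $L_u$ be the difference of their first coordinates, so that $L_u\to L$ as $u\to0$. Their distance is
$$L_u+u^2\tanh(L/2)+o(u^2).$$
Their images lie on opposite sides of the image line, at distance
$$L_u+u^2\,C\coth(CL/2)+o(u^2).$$
Hence $C\coth(CL/2)\leq\tanh(L/2)$, which means $L\geq L_C$.
\end{proof}

\begin{corollary}\label{cor:area}
A bounded region with no side of length $\geq L_C$ has area at least $\pi$.
\end{corollary}

\begin{proof}
The sign $\varsigma$ is constant on the support of $\kappa$. Otherwise two closest points of opposite signs along $\partial U$ would be the ends of a side. Orient $Y$ so that $\tilde\kappa=\kappa$. Let $A$ be the area of $U$, and let $A'$ be the integral over $U$ of the Jacobian of $f$, so that $|A'|\leq A$. By the Gauss--Bonnet formula, the total turning is $2\pi+A$ in $X$, and is congruent to $C^2A'$ modulo $2\pi$ in $Y$. Thus $A-C^2A'$ is a multiple of $2\pi$ that lies in $(0,2A]$.
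\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.(1)--(2)}\label{subsec:proof}

The set $E^+$ is the union of the stretched segments of length $L_C$, so it is closed. Let $p\in E\smallsetminus E^+$. It suffices to show that near $p$, the set $E$ is a nonempty finite union of stretched segments issued from $p$.

\smallskip\noindent$\bullet$ \textbf{The set $E\smallsetminus E^+$ has empty interior.} Suppose it contains an open disk $O$. By Lemma~\ref{lem:bounded}, only countably many leaves meet $O$. So almost every point of $O$ lies on no leaf. By Proposition~\ref{prop:key}, the differential $\dd f$ is an isometry almost everywhere on $O$. The same proposition shows that $f$ is injective on a smaller disk $O'$, centered at a point lying on no leaf.

By injectivity the Jacobian has constant sign on $O'$. So $f$ satisfies the Cauchy--Riemann equations almost everywhere, for a suitable orientation of $Y$. By Weyl's lemma it is smooth on $O'$, hence a local isometry. This is impossible, since $X$ and $Y$ have different curvatures.

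\smallskip\noindent$\bullet$ \textbf{Some neighborhood of $p$ meets only finitely many regions.} Otherwise there are distinct regions $U_k$ whose closures converge, on compact sets, to a closed convex set $\sigma$ containing $p$. As the $U_k$ are disjoint, $\sigma$ has empty interior. So it is a point or an interval.

If $\sigma$ is bounded, then the area of $U_k$ tends to $0$. By Corollary~\ref{cor:area}, $U_k$ then has a side of length $\geq L_C$ for large $k$. Thus in all cases $\sigma$ is an interval of length $\geq L_C$.

By convexity, any compact segment interior to $\sigma$ is a limit of arcs of $\partial U_k$ whose total turning tends to $0$. By Proposition~\ref{prop:roll}, the images of these arcs have the same length and the same total absolute turning. Hence $\sigma$ is stretched, contradicting $p\notin E^+$.

\smallskip\noindent$\bullet$ \textbf{Conclusion.} A small ball $B$ centered at $p$ therefore meets only regions $U_1,\dots,U_m$ that have $p$ in their closure, and their union is dense in $B$. Let $Q_i$ be the open convex sector with apex $p$ generated by $U_i$. The $Q_i$ are disjoint, because a ray from $p$ that meets $U_i$ starts inside $U_i$. By density and convexity, $U_i\cap B=Q_i\cap B$. So $E\cap B$ is the union of the radii bounding the sectors. Each lies in a side, and is stretched.\qed

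\section{Examples and counterexamples}\label{sec:examples}

\subsection{The relative stretch locus and the sharpness of $L_C$}

Take $n=2$. Let $K\subset\HH^2$ be a closed invariant set, compact modulo $j(\Gamma_0)$, and let $\varphi:K\to\HH^2$ be equivariant and Lipschitz. Restricting to maps that extend $\varphi$ defines a constant $C=C_{K,\varphi}$, a stretch locus $E=E_{K,\varphi}$, and stretched segments. Optimal maps still exist \cite[\S\,4]{GK}.

\begin{proposition}\label{prop:relative}
If $0<C_{K,\varphi}<1$, then every point of $E_{K,\varphi}\smallsetminus K$ lies on a stretched segment.
\end{proposition}

\begin{proof}
Let $p$ be such a point, and let $\Omega$ be an open ball around $p$ at positive distance from $K$. The proof of Proposition~\ref{prop:max} is local, so it applies outside $K$. Hence Corollary~\ref{cor:convex} applies to $\Omega$, and so does Proposition~\ref{prop:key} once we take $c_1<d(\Omega,K)$. Consequently Lemma~\ref{lem:bounded} holds for leaves contained in $\Omega$. Likewise Proposition~\ref{prop:roll} holds for boundary arcs in $\Omega$ of the components of $\Omega\smallsetminus E$, and Corollary~\ref{cor:area} for components with closure in $\Omega$.

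If $p$ lies on no stretched segment, then all leaves passing close enough to $p$ are contained in $\Omega$ and shorter than $L_C$. The argument of Section~\ref{subsec:proof} then applies to the components of $\Omega\smallsetminus E$. In its second step, the limit $\sigma$ is not a point by Corollary~\ref{cor:area}, and is not an interval since it would be stretched. Its last step produces a stretched segment issued from $p$, a contradiction.
\end{proof}

The next example shows that no argument local to a leaf can remove the exception in Theorem~\ref{thm:main}.(3), or increase $L_C$ in Theorem~\ref{thm:main}.(2).

\begin{example}\label{ex:band}
Fix $C\in(0,1)$ and set $h=L_C/2$. Let $\Xi$ be a Killing field of $X$ generating translations along a line. Let $\ell$ be a unit-speed geodesic meeting this line at time $0$, at angle $\pi/4$. Along $\ell$, the tangential component of $\Xi$ is constant, and its normal component $w$ is a multiple of $\cosh t$. Along a geodesic $\tilde\ell$ of $Y$, take the Killing field $\tilde\Xi$ with the same tangential component and with normal component
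$$z(t)=w(h)\,\frac{\sinh Ct}{\sinh Ch}.$$

The flow of $\Xi$ sweeps $\ell([-h,h])$ over a band $A$. Let $f:A\to Y$ send $\ell(t)$ to $\tilde\ell(t)$ and intertwine the two flows. The singular values of $\dd f$ are $1$ and $|z/w|$. By \eqref{eq:LC}, we have $|z|<|w|$ on $(-h,h)$, and $(z,z')=\pm(w,w')$ at $\pm h$. So along $\partial A$, the map $\dd f$ is an isometry taking $(\Xi,\nabla\Xi)$ to $(\tilde\Xi,\nabla\tilde\Xi)$. In particular it takes the curvature vector of $\partial A$ to that of $f(\partial A)$.

Attach a short segment symmetrically at each end of $\ell([-h,h])$, leaving $A$ in a direction strictly between that of $\ell$ and the outer normal. Map these segments isometrically, in the directions given by $\dd f$. Extend $f$ by the flows to a wider band $A'$. Along the short segments, the normal components of $\Xi$ and $\tilde\Xi$ start with the same nonzero value and the same derivative, and solve $w''=w$ and $z''=C^2z$. So $|z|<|w|$ on $A'\smallsetminus A$, and $f$ is $1$-Lipschitz on the convex set $A'$. Extend it to $X$ using the closest-point projection. Let $\Gamma_0=\Z$ act by the time-one maps of the flows, and take $K=\partial A'$ and $\varphi=f|_K$.

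For an equivariant extension $f_1$ of $\varphi$, let $J(f_1)$ be the sum, over one period, of:
\begin{itemize}
\item the integral, over the long segments, of the distance between the images of their endpoints;
\item $\tau_1$ times the same integral over the short segments;
\item $\tau_2$ times the length of $f_1(\partial A)$.
\end{itemize}
Choose $\tau_1>0$ so that, at a point of $\partial A$, the tangential components of the weighted directions of the two segments cancel. Their sum then points out of $A$, and a suitable $\tau_2>0$ balances it against the curvature of $\partial A$. The same balance holds in $Y$, so $f$ is a critical point of $J$.

Since $J$ is convex along geodesic homotopies, $J(f)\leq J(f_1)\leq\mathrm{Lip}(f_1)\,J(f)$. Hence $f$ is minimal, and all the segments are stretched. The long ones cannot be prolonged, since $\dd f$ strictly contracts their direction just outside $A$. Thus $C_{K,\varphi}=C$, and $A$ is foliated by leaves of length $L_C$ disjoint from $K$.
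\end{example}

\subsection{A stretch locus with no stretched segment}

We now prove Theorem~\ref{thm:plane}. Fix a closed oriented hyperbolic surface $S=\Gamma_0\backslash\HH^2$, with metric $g$. The operators $\nabla$, $\Delta$, $\dv$ refer to $g$, and a colon denotes contraction of $2$-tensors. For an equivariant immersion $F$ of $\HH^2$ into a Riemannian manifold, let $g_F$ be the induced metric, $\mathcal K(F)$ its curvature, and $B_F$ the second fundamental form.

\begin{lemma}\label{lem:criterion}
Let $\rho:\Gamma_0\to\PO(n,1)$, and let $F:\HH^2\to\HH^n$ be a $\rho$-equivariant immersion of class $C^4$. Suppose that:
\begin{itemize}
\item $\mathcal K(F)$ is a constant $-C^{-2}$;
\item $\sigma:\nabla\dd F=0$ for some positive definite symmetric $C^1$ tensor $\sigma$ on $S$ with $\dv\sigma=0$;
\item $B_F(v,v)\neq0$ for all $v\neq0$.
\end{itemize}
Let $j:\Gamma_0\to\PO(2,1)\subset\PO(n,1)$ be the holonomy of the hyperbolic metric $C^{-2}g_F$. Then $C(j,\rho)=C$, the set $E(j,\rho)$ is the $j(\Gamma_0)$-invariant plane, and no segment is stretched.
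\end{lemma}

\begin{proof}
Identify $(\HH^2,C^{-2}g_F)$ with the invariant plane $\Pi$. Composing $F$ with the closest-point projection onto $\Pi$ gives an equivariant $C$-Lipschitz map, with local Lipschitz constant $<C$ outside $\Pi$.

For an equivariant Lipschitz map $f$, let $g_f$ be the pullback of the metric to $\Pi$. The energy $\int_S\sigma:g_f$ is convex along geodesic homotopies, and $F$ is a critical point of it. So $\int_S\sigma:g_f\geq\int_S\sigma:g_F$. If $f$ is $C$-Lipschitz, then also $g_f\leq g_F$, hence $g_f=g_F$ almost everywhere. This proves that $C(j,\rho)=C$ and $E(j,\rho)=\Pi$. A stretched segment would lie in $\Pi$ and be mapped by $F$ to a geodesic, which the last hypothesis forbids.
\end{proof}

Let $H^m$ be the Sobolev spaces on $S$, with norms $\|\cdot\|_m$, and let $H_0^6$ consist of the functions in $H^6$ with mean zero. For $u\in H_0^6$, put
$$Tu=\nabla^2u-(\Delta u)\,g+u\,g.$$
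Since $g$ has curvature $-1$, we have $\dv Tu=0$. Moreover $\frac12T$ is the adjoint of the linearized curvature operator: a variation $\dot g$ of $g$ changes the curvature by $\dot{\mathcal K}$, where
\begin{equation}\label{eq:adjoint}
\int_Su\,\dot{\mathcal K}=\frac12\int_STu:\dot g.
\end{equation}
We shall solve the system
\begin{equation}\label{eq:system}
(g+Tu):\nabla\dd F=0,\qquad\mathcal K(F)=0\ \text{ in }H^4/\R,
\end{equation}
with $u$ and $F$ of class $H^6$. A solution is \emph{nondegenerate} if the linearized system, from $H_0^6\times H^6$ to $H^4\times H^4/\R$, is invertible. We first solve it with a Euclidean target, starting from a theorem of Kazhdan.

\begin{fact}[see {\cite[Appendix]{Mc}, \cite[Th.\,A]{BSW}}]\label{fact:kazhdan}
Let $S_k\to S$ be a tower of finite Galois covers whose fundamental groups have trivial intersection. Let $(\omega_i)$ be an orthonormal basis of holomorphic $1$-forms on $S_k$. The metrics $\sum_i|\omega_i|^2$ descend to $S$ and converge uniformly to a positive constant multiple of $g$.
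\end{fact}

\begin{lemma}\label{lem:euclid}
For some $n\geq3$, there is an affine isometric action of $\Gamma_0$ on $\R^n$, whose linear part lies in $\SO(n)$ and fixes no nonzero vector, with the following property. The system \eqref{eq:system} has a nondegenerate equivariant solution with $g+Tu>0$, $\mathcal K(F)<0$, and $B_F(v,v)\neq0$ for all $v\neq0$.
\end{lemma}

\begin{proof}
\noindent$\bullet$ \textbf{Approximate solutions.} In Fact~\ref{fact:kazhdan}, keep only an orthonormal basis of the orthogonal complement of the forms pulled back from $S$. This changes the metric by $O(1/\deg(S_k\to S))$. Integrating these forms and multiplying by a fixed constant gives holomorphic maps $F_k:\HH^2\to\mathbb C^{N_k}$ with $g_{F_k}\to g$ uniformly. Each $F_k$ is equivariant for an affine action whose linear part is unitary and fixes no nonzero vector.

By Cauchy's estimates, all derivatives of $F_k$ are bounded independently of $k$. So $g_{F_k}\to g$ smoothly, and $\mathcal K_k:=\mathcal K(F_k)\to-1$ smoothly. We compute in $g$-orthonormal frames. The Gauss equation for an immersion $F$ reads
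\begin{equation}\label{eq:gauss}
\mathcal K(F)=\frac{\langle B_{11},B_{22}\rangle-|B_{12}|^2}{\det g_F}.
\end{equation}
The form $B_k=B_{F_k}$ is complex bilinear, so $B_{22}=-B_{11}$ and $B_{12}=iB_{11}$. It follows that
\begin{equation}\label{eq:B}
|B_k(v,v)|^2=-\tfrac12\mathcal K_k\det g_{F_k}\,|v|^4,\qquad|\tau:B_k|^2=-\mathcal K_k\det g_{F_k}\,|\tau_0|^2
\end{equation}
for any symmetric tensor $\tau$ with trace-free part $\tau_0$.

\smallskip\noindent$\bullet$ \textbf{The first equation.} From now on, $M$ denotes constants independent of $k$. The flat bundle defined by the linear part has no nonzero parallel section, so $\Delta$ is invertible on its sections. If $\Delta\eta=\dv\alpha$, then $\|\dd\eta\|_0\leq\|\alpha\|_0$. Summing scalar interior estimates over the components in local parallel orthonormal frames, we get for $m\leq4$
\begin{equation}\label{eq:elliptic}
\|\dd\eta\|_{m+1}\leq M\big(\|\dv\alpha\|_m+\|\alpha\|_0\big).
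\end{equation}

For $F=F_k+\eta$, the first equation of \eqref{eq:system} is $\Delta\eta=-\dv(Tu\cdot\dd F)$. For any $1$-form $\beta$ we have $\dv(Tu\cdot\beta)=Tu:\nabla\beta$. So by \eqref{eq:elliptic}, the operator $\beta\mapsto\dd\Delta^{-1}\dv(Tu\cdot\beta)$ has norm at most $M\|u\|_6$ on $H^5$. A Neumann series therefore gives a unique solution $F_{k,u}$ for $u$ in a fixed ball of $H_0^6$. The map $u\mapsto\dd F_{k,u}\in H^5$ is analytic, with bounds independent of $k$. By \eqref{eq:gauss}, after shrinking the ball, the maps
$$\Phi_k:u\longmapsto\mathcal K(F_{k,u})\in H^4/\R$$
have uniformly bounded second derivatives. Moreover $\Phi_k(0)\to0$.

\smallskip\noindent$\bullet$ \textbf{The linearization.} Let $\Lambda_k=\dd\Phi_k(0)$. We claim that $\Lambda_k$ is invertible for large $k$, with uniformly bounded inverse. The variation $\dot\eta$ of $F$ in the direction $u$ satisfies
\begin{equation}\label{eq:eta}
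\Delta\dot\eta=-\dv(Tu\cdot\dd F_k)=-\nabla^2u:\nabla\dd F_k,
\end{equation}
because $\Delta F_k=0$. Differentiating \eqref{eq:gauss} gives
$$\Lambda_ku=-\frac{\langle B_k,\nabla\dd\dot\eta\rangle}{\det g_{F_k}}+(\text{terms linear in }\dd\dot\eta),$$
with coefficients bounded in every $C^m$. Apply $\Delta$ and substitute \eqref{eq:eta}. By \eqref{eq:B}, the part of fourth order in $u$ is $-\frac12\mathcal K_k\Delta^2u$. The other terms involve at most three derivatives of $u$ or two derivatives of $\dd\dot\eta$. By \eqref{eq:elliptic}, they are bounded in $H^2$ by $M\|u\|_5$. Hence
$$\big\|\Lambda_ku+\tfrac12\mathcal K_k\Delta u\big\|_{H^4/\R}\leq M\|u\|_5.$$
For large $k$, the operator $\Lambda_k$ is thus Fredholm of index $0$, and
\begin{equation}\label{eq:apriori}
\|u\|_6\leq M\big(\|\Lambda_ku\|_{H^4/\R}+\|u\|_5\big).
\end{equation}

If the claim fails, then along a subsequence there are $u_k$ with $\|u_k\|_6=1$ and $\Lambda_ku_k\to0$. We may assume that $u_k\to u$ in $H^5$, and $u\neq0$ by \eqref{eq:apriori}. The corresponding forms $\dd\dot\eta_k$ are bounded in $H^5$. Using \eqref{eq:adjoint}, the convergence $g_{F_k}\to g$, and \eqref{eq:eta}, we find
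$$\int_Su_k\,\Lambda_ku_k=\int_S\langle Tu_k\cdot\dd F_k,\dd\dot\eta_k\rangle+o(1)=-\|\dd\dot\eta_k\|_0^2+o(1).$$
So $\|\dd\dot\eta_k\|_0\to0$, and by interpolation $\|\Delta\dot\eta_k\|_0\to0$. The normal part of \eqref{eq:eta}, together with \eqref{eq:B}, shows that the trace-free part of $\nabla^2u$ vanishes. Then $\nabla u$ is a conformal vector field on a closed hyperbolic surface, so it is zero. Thus $u=0$, a contradiction. This proves the claim.

\smallskip\noindent$\bullet$ \textbf{Conclusion.} By the inverse function theorem with uniform constants, for large $k$ there is $u_k^*$ with $\Phi_k(u_k^*)=0$ and $\dd\Phi_k(u_k^*)$ invertible, and $\|u_k^*\|_6\to0$. The pair $(u_k^*,F_{k,u_k^*})$ solves \eqref{eq:system}. It is nondegenerate, since the derivative in $F$ of the first equation is invertible too. The three required inequalities hold for large $k$, by \eqref{eq:B}.
\end{proof}

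To curve the target we use two standard results on surface groups.

\begin{fact}\label{fact:reps}
Let $n\geq3$.
\begin{enumerate}
\item Representations with finite centralizer are dense in $\Hom(\Gamma_0,\SO(n))$.
\item A representation $\Gamma_0\to\SO(n,1)$ that fixes no nonzero vector of $\mathfrak{so}(n,1)$ is a smooth point of $\Hom(\Gamma_0,\SO(n,1))$. The tangent space there is the space of cocycles with values in $\mathfrak{so}(n,1)$.
\end{enumerate}
\end{fact}

Statement (1) is the density of stable bundles in Ramanathan's moduli spaces of principal bundles \cite{Ra1,Ra2}. Statement (2) is in Goldman \cite{Go}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take the action given by Lemma~\ref{lem:euclid}, with linear part $\theta$ and translation cocycle $\zeta$. Representations into $\SO(n)$ near $\theta$ fix no nonzero vector. Their spaces of $\R^n$-valued cocycles therefore have constant dimension, and vary continuously. By Fact~\ref{fact:reps}.(1), we can approximate $(\theta,\zeta)$ by pairs $(\theta',\zeta')$ such that $\theta'$ fixes no nonzero vector of $\mathfrak{so}(n,1)=\mathfrak{so}(n)\oplus\R^n$. By Fact~\ref{fact:reps}.(2), the cocycle $\zeta'$ is tangent to a path $(\rho_\eps)$ of representations into $\SO(n,1)$, starting at $\theta'$.

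Let $Y_\eps$ be $\HH^n$ with distances divided by $\eps$. Identify it with $\R^n$ by normal coordinates at the fixed point of $\SO(n)$. As $\eps\to0$, the metric of $Y_\eps$ tends to the Euclidean metric, and the action $\rho_\eps$ tends to the affine action $(\theta',\zeta')$. Both converge smoothly on compact sets. A diagonal argument gives isometric actions $\rho_i$ on $Y_{\eps_i}$, with $\eps_i\to0$, that converge in this sense to $(\theta,\zeta)$.

Equivariant maps are sections of flat bundles over the compact surface $S$. The transition maps and fiber metrics of these bundles converge. A partition of unity therefore identifies a neighborhood of the section $F$ with an open subset of the $i$-th bundle, in such a way that the coefficients of \eqref{eq:system} converge smoothly. By nondegeneracy and the implicit function theorem, \eqref{eq:system} has $\rho_i$-equivariant solutions $(u_i,F_i)$ with values in $Y_{\eps_i}$ for large $i$, and they tend to $(u,F)$ in $H^6\subset C^4$.

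The three inequalities of Lemma~\ref{lem:euclid} persist. Viewed in $\HH^n$, the immersion $F_i$ has constant curvature $-C_i^{-2}$, with $C_i\to0$. Lemma~\ref{lem:criterion} now proves the theorem for this $n$. Composing $F_i$ with a totally geodesic embedding, the same lemma proves it for every larger $n$.
\end{proof}

\appendix

\section{Open questions}

\subsection{Leaves of length $L_C$}
For $n=2$ and $K=\emptyset$, can there be uncountably many leaves of length $L_C$? We have not excluded this. If there cannot, then Theorem~\ref{thm:main} makes $E$ the union of a lamination and countably many geodesic intervals, and in particular a set of measure zero. By Example~\ref{ex:band}, a proof would have to be global.

\subsection{Intermediate dimensions}
What is the least $n$ for which Corollary~\ref{cor:range} fails? Our construction gives no explicit value, and it produces only small constants $C$. We do not know the answer for $n=3$.

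\end{document}
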